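# A one-bracket proof of the Aazami–Maschler construction of Kähler metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aazami and Maschler construct Kähler metrics from a semi-Riemannian 4-manifold with two vector fields that satisfy shear, twist and bracket conditions. We give a short, self-contained proof of their theorem, including the integrability of the complex structure. Their computation of the Nijenhuis tensor is replaced by the observation that one Lie bracket is orthogonal to three vectors. The same argument yields their Petrov type D variant, their second integrability theorem, and a necessary and sufficient form of the construction. We also find a local Kähler potential.

## 1. The theorem

Let $(M,g)$ be an oriented semi-Riemannian 4-manifold with Levi-Civita connection $\nabla$. Let $k,t$ be pointwise linearly independent vector fields, put $\mathcal V=\operatorname{span}(k,t)$, and assume that $g$ is positive definite on $\mathcal H=\mathcal V^\perp$. Then $TM=\mathcal V\oplus\mathcal H$. The orientation of $M$ and the ordered pair $(k,t)$ orient $\mathcal H$.

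Throughout, $x,y$ is a local oriented orthonormal frame of $\mathcal H$. Define an almost complex structure $J$ and two functions by
$$
Jk=t,\qquad Jx=y,\qquad \iota=g(k,[x,y]),\qquad G=g(k,k)g(t,t)-g(k,t)^2 .
$$
These do not depend on the choice of $x,y$. The function $\iota$ is the *twist* of $k$. For $v\in\{k,t\}$, the *shear* $S_v$ is the trace-free symmetric part of the endomorphism $h\mapsto(\nabla_hv)^{\mathcal H}$ of $\mathcal H$. We write $v^\flat=g(v,\cdot)$. A function is *constant along $\mathcal H$* if its differential vanishes on $\mathcal H$, that is, if its gradient lies in $\mathcal V$.

The data are *admissible* [2, Definition 4.1] if:

- **(A1)** $[k,h]$ and $[t,h]$ are sections of $\mathcal H$ whenever $h$ is;
- **(A2)** $S_t=JS_k$;
- **(A3)** $t=\ell\,\nabla\tau$ for some smooth functions $\ell,\tau$;
- **(A4)** $g(k,k)$ and $g(k,t)$ are constant along $\mathcal H$.

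Since $t$ has no zeros, neither do $\ell$ and $d\tau$.

**Theorem** (Aazami–Maschler [2, Theorems 1 and 3]).

1. *If (A1) and (A2) hold, then $J$ is integrable.*
2. *Assume (A1)–(A4). Let $f$ be a smooth function on the range of $\tau$, and put $\omega=d(f(\tau)k^\flat)$. Then $g_K=\omega(\cdot,J\cdot)$ is a Kähler metric on the open set where*
$$
f\iota<0\qquad\text{and}\qquad f'G/\ell-f\,dk^\flat(k,t)<0 .
$$

Part 2 is the main theorem of [2]. It depends on part 1, so we prove both.

## 2. Previous work and what is new

The only complete proof that I know is the original one [2]. It is elementary but computational. For integrability it does the following:

1. It reduces the Nijenhuis tensor $N$ to $N(k,x)$ using its symmetries.
2. It expresses the four shear coefficients of $k$ and $t$ through Lie brackets.
3. It expands two components of $N(k,x)$ and matches them with those coefficients.
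4. It reassembles the components into an operator identity.
5. It proves that $J$ anticommutes with trace-free symmetric operators, and uses this twice.

Three further computations with $\nabla$ then give $\omega(k,x)$, $\omega(t,x)$ and $\omega(x,y)$.

Later work relies on this argument. The sequel [3] quotes the theorem. Maschler and Ream [6, Theorem 1], [7, Theorem 1] state related shear criteria for almost Hermitian manifolds and refer to [2] for the method of calculation. Earlier, Aazami [1] introduced the forms $\omega$ for null geodesic $k$. As noted in [2], Flaherty [4, (VIII.5)] gave integrability conditions when $k,t$ belong to a null tetrad.

**The new proof.** We do not compute $N$. We show directly that
$$
[k-it,\;x-iy]\ \text{ is a multiple of }\ x-iy .
$$
This needs no shear coefficients, no matching of components and no anticommutation lemma. The three computations for $\omega$ become one use of the formula for the exterior derivative. The connection appears only once, to read the hypothesis (A2). No result of [2] is used.

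Evaluating shear on a complex null vector is a classical idea of Sachs [10] and Newman–Penrose [8]. It underlies the relation between shear-free congruences and involutive totally null planes; see [9] and [11, Proposition 3]. That relation does not give the theorem, because here the shears may be nonzero and, for Lorentzian $g$, the plane spanned by $k-it$ and $x-iy$ is never totally null. Our observation is that, given (A1), only $x-iy$ needs to be null.

Section 3 is the entire proof. Section 4 contains by-products, of which Propositions 3 and 4 are, to my knowledge, new.

## 3. The proof

Extend all operations complex-linearly, so that $g$ is complex *bilinear*. Recall that $J$ is integrable when its $i$-eigenbundle $T^{1,0}$ is closed under brackets. This is the usual restatement of $N=0$ [5, Ch. IX, §2]. The bundle $T^{1,0}$ has the local frame
$$
Z=k-it,\qquad W=x-iy .
$$

**Part 1.** We have $g(W,W)=0$. The orthogonal complement of the independent vectors $k,t,W$ is therefore a line containing $W$:
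$$
\{k,t,W\}^\perp=\mathbb CW. \tag{1}
$$
By (A1), the bracket $[Z,W]$ is orthogonal to $k$ and $t$. We show that it is also orthogonal to $W$.

Differentiating $g(W,W)=0$ gives $g(\nabla_vW,W)=0$. Also, $g(PW,W)=0$ whenever $P$ is a scalar or skew endomorphism of $\mathcal H$. Hence, for $v=k,t$,
$$
g([v,W],W)=-g(\nabla_Wv,W)=-g(S_vW,W).
$$
Since $J$ is skew on $\mathcal H$ and $JW=iW$, we have $g(S_kW,W)=i\,g(JS_kW,W)$. Therefore
$$
g([Z,W],W)=i\,g\big((S_t-JS_k)W,\,W\big), \tag{2}
$$
which vanishes by (A2). By (1), $[Z,W]\in\mathbb CW$, so $J$ is integrable.

**Part 2.** Put $\theta=f(\tau)k^\flat$. By (A3), $d\tau=t^\flat/\ell$ vanishes on $\mathcal H$. Together with (A4), this gives
$$
\theta|_{\mathcal H}=0,\qquad \theta(k)\text{ and }\theta(t)\text{ are constant along }\mathcal H. \tag{3}
$$
So for $e\in\{k,t,x\}$ and $h\in\{x,y\}$,
$$
\omega(e,h)=e(\theta(h))-h(\theta(e))-\theta([e,h])=-\theta([e,h]).
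$$
By (A1) this vanishes for $e=k,t$. It also gives
$$
b:=\omega(x,y)=-f\iota .
$$
The remaining component is read off from $\omega=(f'/\ell)\,t^\flat\wedge k^\flat+f\,dk^\flat$:
$$
a:=\omega(k,t)=-f'G/\ell+f\,dk^\flat(k,t).
$$
In the coframe $\hat k,\hat t,\hat x,\hat y$ dual to $k,t,x,y$, we thus have
$$
\omega=a\,\hat k\wedge\hat t+b\,\hat x\wedge\hat y,
\qquad
g_K=a\,(\hat k^2+\hat t^2)+b\,(\hat x^2+\hat y^2). \tag{4}
$$
So $g_K$ is symmetric and $J$-invariant. It is positive definite exactly where $a>0$ and $b>0$, which is the stated region. Its fundamental form $\omega$ is exact and $J$ is integrable, so $g_K$ is Kähler there. $\blacksquare$

## 4. By-products

We keep the notation above, but assume (A1)–(A4) only where stated. Identities (1) and (2) hold without them.

### The Petrov type D variant

For the Kerr and NUT metrics, [2] uses a second construction with a separate proof [2, Proposition 10.1]. Our argument covers it, because (4) holds under (A1) for $\omega=d\theta$ whenever $\theta$ satisfies (3), with $a=d\theta(k,t)$ and $b=-\theta([x,y])$.

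**Proposition 1.** *Assume (A1) and (A2). Let $k$ be null with $\nabla_kk=0$, and let $g(k,t)=-p^{-2}$ for a positive function $p$. Let $\phi$ be a positive function such that $\phi/p$ is constant along $\mathcal H$. Then $d(\phi p\,k^\flat)(\cdot,J\cdot)$ is Kähler where $\iota<0$ and $k(\phi p)<0$.*

*Proof.* The form $\theta=\phi p\,k^\flat$ satisfies (3), since $\theta(k)=0$ and $\theta(t)=-\phi/p$. Moreover,
$$
dk^\flat(k,t)=g(\nabla_kk,t)-\tfrac12\,t(g(k,k))=0 .
$$
Hence $a=-k(\phi p)/p^2$ and $b=-\phi p\,\iota$. $\square$

Taking $\phi=f(u)$ gives the statement in [2].

### The second integrability theorem

**Proposition 2** (cf. [2, Theorem 2]). *Condition (A2) is always necessary for integrability. If $J|_{\mathcal V}$ is self-adjoint, then $J$ is integrable if and only if (A2) holds and, for every section $h$ of $\mathcal H$,*
$$
g([k,h]-[t,Jh],\,k)+g([t,h]+[k,Jh],\,t)=0. \tag{5}
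$$

*Proof.* In the frame $x,y$, each shear has a matrix of the form $\left(\begin{smallmatrix}r&s\\ s&-r\end{smallmatrix}\right)$. Multiplication by $J$ preserves this form, so $P=S_t-JS_k$ has it too. For such a matrix, $g(PW,W)=2(r-is)$. By (2), condition (A2) is therefore equivalent to $[Z,W]\perp W$. Since $T^{1,0}\subset W^\perp$, it is necessary for integrability.

Self-adjointness of $J|_{\mathcal V}$ means $g(k,k)+g(t,t)=0$, that is, $g(Z,\bar Z)=0$. In that case $T^{1,0}=\{W,\bar Z\}^\perp$, so the only further condition is $g([Z,W],\bar Z)=0$. Write $h-iJh=cW$. The left side of (5) is the real part of $g([Z,cW],\bar Z)=c\,g([Z,W],\bar Z)$, and $c$ ranges over all complex functions. $\square$

### A necessary and sufficient condition

After $Z$ is normalized, the bracket relation of Section 3 describes exactly when the construction works.

**Proposition 3.** *Let $\theta$ be a nowhere zero real 1-form vanishing on $\mathcal H$, and put $Z_\theta=Z/\theta(Z)$. The following are equivalent:*

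- *$J$ is integrable and $d\theta$ is $J$-invariant;*
- *$[Z_\theta,W]\in\mathbb CW$.*

*When they hold, $d\theta(\cdot,J\cdot)$ is Kähler wherever it is positive definite.*

*Proof.* The function $\theta(Z)=\theta(k)-i\theta(t)$ has no zeros, so $Z_\theta,W$ is a frame of $T^{1,0}$. Thus $J$ is integrable if and only if $[Z_\theta,W]\in T^{1,0}$.

A real 2-form is $J$-invariant if and only if it vanishes on $T^{1,0}\times T^{1,0}$. Since $\theta(Z_\theta)=1$ and $\theta(W)=0$, we have $d\theta(Z_\theta,W)=-\theta([Z_\theta,W])$. Thus $d\theta$ is $J$-invariant if and only if $[Z_\theta,W]\in\ker\theta$.

Finally, $T^{1,0}\cap\ker\theta=\mathbb CW$. $\square$

### A Kähler potential

Write $d^cu=-du\circ J$, so that $dd^c=2i\partial\bar\partial$.

**Proposition 4.** *Assume (A1)–(A4). Near any point where $\iota\ne0$, there is a function $F$ of one variable such that*
$$
d(f(\tau)k^\flat)=dd^c\big(F(\tau)\big),\qquad
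F'(\tau)=-\frac{f\,\ell\,G}{g(k,t)^2+g(t,t)^2}.
$$

*Proof.* The forms $d\tau$ and $d^c\tau$ are independent and vanish on $\mathcal H$. So $\theta=f(\tau)k^\flat$ equals $A\,d\tau+B\,d^c\tau$ for real functions $A,B$. Evaluating on $Z$ gives
$$
A-iB=\frac{\theta(Z)}{Z\tau}=f\ell\,\frac{g(k,k)-i\,g(k,t)}{g(k,t)-i\,g(t,t)}. \tag{6}
$$
The function $\theta(Z)$ is constant along $\mathcal H$ by (3). So is $Z\tau$, because (A1) gives $h(Z\tau)=Z(h\tau)-[Z,h]\tau=0$ for every section $h$ of $\mathcal H$.

Hence $A$, $B$ and $\tau$ are annihilated by $x$ and $y$, and so also by $[x,y]$. Where $\iota\neq0$, these three fields are independent and therefore span $\ker d\tau$. It follows that $A$ and $B$ are locally functions of $\tau$ (compare [2, Proposition 4.5]).

Choose $F$ with $F'(\tau)=B$. Then $A\,d\tau$ is closed and $B\,d^c\tau=d^c(F(\tau))$, so $d\theta=dd^c(F(\tau))$. Taking imaginary parts in (6) gives the formula for $F'$. $\square$

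## References

[1] A. B. Aazami, *Symplectic 4-manifolds via Lorentzian geometry*, Proc. Amer. Math. Soc. **145** (2017), 387–394.

[2] A. B. Aazami and G. Maschler, *Kähler metrics via Lorentzian geometry in dimension four*, Complex Manifolds **7** (2020), 36–61; arXiv:1711.10011. Numbering follows the arXiv version.

[3] A. B. Aazami and G. Maschler, *Canonical Kähler metrics on classes of Lorentzian 4-manifolds*, arXiv:1811.08999.

[4] E. J. Flaherty, *Hermitian and Kählerian Geometry in Relativity*, Lecture Notes in Physics 46, Springer, 1976.

[5] S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vol. II, Interscience, 1969.

[6] G. Maschler and R. Ream, *On the completeness of some Bianchi type A and related Kähler-Einstein metrics*, arXiv:2007.06471.

[7] G. Maschler and R. Ream, *Cohomogeneity one Kähler-Ricci solitons under a Heisenberg group action and related metrics*, arXiv:2010.09218.

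[8] E. Newman and R. Penrose, *An approach to gravitational radiation by a method of spin coefficients*, J. Math. Phys. **3** (1962), 566–578.

[9] P. Nurowski and A. Trautman, *Robinson manifolds as the Lorentzian analogs of Hermite manifolds*, arXiv:math/0201266.

[10] R. K. Sachs, *Gravitational waves in general relativity VI: The outgoing radiation condition*, Proc. Roy. Soc. London Ser. A **264** (1961), 309–338.

[11] A. Trautman, *On complex structures in physics*, arXiv:math-ph/9809022.
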